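\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[left=3cm,right=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\F}{\mathbb F}
\newcommand{\co}{\mathfrak o}
\newcommand{\p}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fI}{\mathfrak I}
\newcommand{\fO}{\mathfrak O}
\newcommand{\G}{\mathrm G}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\one}{\mathbf 1}
\newcommand{\tss}{\mathbf{ss}}
\newcommand{\sns}{\mathbf{sns}}
\newcommand{\cus}{\mathbf{cus}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cond}{cond}
\newcommand{\smat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\title[Tensor product multiplicities for $\GL_2$ and $\GU_2$]{Tensor product multiplicities for the general linear and unitary groups of degree two over finite principal ideal local rings}
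\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a finite principal ideal local ring of length $\ell$ with $q$ residue classes, and let $\G$ be $\GL_2$ or $\GU_2$. For odd $q$ we compute the multiplicity of every irreducible representation of $\G(R)$, regular or not, in every tensor product of two irreducible representations. For three split non-semisimple representations the answer is a normalised count of points on a conic. This also proves a conjecture of Gupta, Hassain and Singla.

For every $q$, odd or even, we bound all these multiplicities, and the bound in the split non-semisimple case is attained. The tensor product of a cuspidal representation with any irreducible representation is multiplicity free. For $q\ge5$ and $\ell\ge2$, the largest multiplicity is $(q-2)q^{\ell/2-1}$ if $\ell$ is even and $2(q-2)q^{(\ell-3)/2}$ if $\ell$ is odd.
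\end{abstract}
\maketitle

\section{Introduction}

For irreducible representations $\rho_1,\rho_2,\rho_3$ of a finite group, let
\[
g=g(\rho_1,\rho_2,\rho_3)
\]
be the dimension of the space of invariants in $\rho_1\otimes\rho_2\otimes\rho_3$. This is the multiplicity of $\rho_3^\vee$ in $\rho_1\otimes\rho_2$. For $\GL_2(\F_q)$ these numbers come from the character table and are at most two; see \cite{AP} and the references in \cite{GHS}. For generic characters of $\GL_n(\F_q)$ they are governed by quiver varieties \cite{HLR,Le}, and a recent result on tensor squares is \cite{MS}.

Let $\co$ be a complete discrete valuation ring with maximal ideal $\p=\pi\co$, valuation $v$, and residue field $\F_q$ of characteristic $p$. Put $\co_\ell=\co/\p^\ell$ and let $\G$ be $\GL_2$ or $\GU_2$. The regular representations of $\G(\co_\ell)$ are split semisimple ($\tss$), split non-semisimple ($\sns$) or cuspidal ($\cus$). We encode these three \emph{types} by $\epsilon=1,0,-1$. A \emph{twist} is a tensor product with a character of the determinant. The \emph{level} of an irreducible representation is the least $k\ge0$ such that some twist factors through $\G(\co_k)$. If $k\ge1$, that twist is regular, so every irreducible representation of positive level has a type.

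Gupta, Hassain and Singla \cite[Theorem 1.1]{GHS} treated three regular representations of $\G(\co_\ell)$ with $p$ odd. They proved that $g\le1$ if one of them is cuspidal, that $g\le2$ if the types are mixed, and that $g\le\ell+1$ if all are split semisimple. For three split non-semisimple representations they found examples with $g\ge(q-2)q^{\lfloor\ell/2\rfloor-1}$, but no upper bound. They left non-regular constituents open, and they conjectured the number of constituents of a product of two representations of different types.

Our first theorem covers all irreducible representations and all $p$. For $2\le k\le\ell$ put
\[
M_{\ell,k}=\gamma_k\,q^{\lfloor k/2\rfloor-1}\cdot\begin{cases}q-2,&k=\ell;\\ q-1,&k<\ell,\end{cases}
\qquad\text{where}\quad\gamma_k=\begin{cases}1,&k\text{ even};\\2,&k\text{ odd}.\end{cases}
\]

\begin{thm}\label{A}
Let $p$ be arbitrary, and let $\rho_1,\rho_2,\rho_3$ be irreducible of levels $\ell\ge\ell'\ge k\ge1$. Then $g=0$ unless $\ell'=\ell$, and the following hold.
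\begin{enumerate}
\item If some $\rho_i$ is of type $\cus$, then $g\le1$.
\item If the types are not all equal, then $g\le2$.
\item If all three are of type $\tss$, then $g\le k+1$.
\item If all three are of type $\sns$, then $g\le1$ for $k=1$ and $g\le\max\{1,M_{\ell,k}\}$ for $k\ge2$. Whenever $M_{\ell,k}\ge1$, some such triple has $g=M_{\ell,k}$.
\end{enumerate}
\end{thm}

\begin{corollary}\label{corA}
\begin{enumerate}
\item The tensor product of a cuspidal representation with any irreducible representation is multiplicity free.
\item For $q\ge5$ and $\ell\ge2$, the largest tensor product multiplicity of $\G(\co_\ell)$ is $M_{\ell,\ell}$.
\end{enumerate}
\end{corollary}

So the examples of \cite{GHS} give the optimal constant for even $\ell$, and half of it for odd $\ell$.

We now give the exact values. By Section~\ref{sec:notation} it suffices to treat $\GL_2$ and \emph{normalised} triples, meaning that:
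\begin{itemize}
\item $\rho_1,\rho_2$ are regular for $\GL_2(\co_\ell)$ and $\rho_3$ is regular for $\GL_2(\co_k)$, with $1\le k\le\ell$;
\item the product of the central characters is trivial;
\item each of $\rho_1,\rho_3$ is nilpotent (Section~\ref{sec:constr}) if it is of type $\sns$;
\item if $k=\ell$ and two of the types $\epsilon_i$ agree, then $\epsilon_1=\epsilon_2$.
\end{itemize}
A representation $\rho_i$ of type $\pm1$ corresponds to a pair of characters $\theta_i,\theta_i^w$ of the split or unramified torus $T$ (Proposition~\ref{values}). Let $\cond\eta$ be the conductor of a character $\eta$ of $T$, and let $\one(\cdot)$ be the indicator of a statement. Suppose $\epsilon_1=\epsilon_2\ne0$. Put $r(\eta)=-1$ if $\cond\eta>k$, and otherwise put
\[
r(\eta)=\begin{cases}k-\min\{\cond\eta\theta_3,\ \cond\eta\theta_3^w\},&\epsilon_3=\epsilon_1;\\
\one(\cond\eta<k),&\epsilon_3=0;\\
0,&\epsilon_3=-\epsilon_1.\end{cases}
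\]

\begin{thm}\label{B}
Let $p$ be arbitrary and let the triple be normalised.
\begin{enumerate}
\item If $\epsilon_1\ne\epsilon_2$, then $g=\one(k=\ell)$.
\item If $\epsilon_1=\epsilon_2=\epsilon\ne0$, then $g=\sum_{i=0}^r\epsilon^i$, where $r=\max\{r(\theta_1\theta_2),r(\theta_1\theta_2^w)\}$.
\item Let $\epsilon_1=\epsilon_2=0$, and assume $\epsilon_3\ne0$ or $k=1$. Then $g=1$ if $k=\ell$, and $g=a_k+\epsilon_3b_k$ if $k<\ell$. Here $a_k\ge b_k$ are the elements of $\{0,1\}$ defined in \eqref{ab}.
\end{enumerate}
\end{thm}

For odd $p$, Section~\ref{sec:conic} attaches \emph{adapted parameters} $d_i\in\p$ to the members of type $\sns$ and level at least two. Throughout, $\kappa=\pi^{\ell-k}$.

\begin{thm}\label{C}
Let $p$ be odd and let the triple be normalised, with $\epsilon_1=\epsilon_2=0$.
\begin{enumerate}
\item If $k<\ell$, then $a_k=\one(v(d_1-d_2)\ge\ell-k)$ and $b_k=\one(v(d_1-d_2)>\ell-k)$.
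\item Let $\epsilon_3=0$ and $k\ge2$, and put $c=(d_2-d_1-\kappa^2d_3)/(2\kappa)$. Then $g=0$ if $v(c)<0$ and $g=1$ if $v(c)=0$. If $v(c)>0$, then
\[
g=q^{-k}\,\#\{(\beta,u)\in\co_k^2:\ \beta^2=d_1u^2-2cu+d_3,\ \ u(1+\kappa u)\in\co_k^\times\}.
\]
\end{enumerate}
\end{thm}

For odd $p$, Theorems~\ref{B} and~\ref{C} determine every tensor product multiplicity of $\G(\co_\ell)$. In particular they give the table conjectured in \cite[Section 10]{GHS}.

\begin{corollary}\label{table}
Let $p$ be odd and $\ell\ge2$. The constituents of a product of regular representations of $\G(\co_\ell)$ of different types are regular. Their numbers, divided by $q^{\ell-2}$, are as follows.
\[
\begin{array}{c|cccc}
&\cus,\text{ once}&\sns,\text{ once}&\tss,\text{ once}&\tss,\text{ twice}\\\hline
\cus\otimes\tss&(q^2-1)/2&q&(q-1)^2/2&0\\
\cus\otimes\sns&(q+1)(q-3)/2&q&(q-1)^2/2&0\\
\tss\otimes\sns&(q^2-1)/2&q&(q-1)(q-3)/2&q-1
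\end{array}
\]
\end{corollary}

We outline the proofs. Characters of different types have almost disjoint supports, and this leads to Theorem~\ref{B}. For three representations of type $\sns$ we pass to an Iwahori subgroup, where $g$ becomes a weighted count of solutions of $A_1+A_2+\kappa A_3=0$. Comparing two solutions that differ by a unipotent conjugation gives the bound. For odd $p$ we can also linearise the characters involved, which gives the conic.

Several ingredients are known. The construction of the representations is taken from \cite{St}, which presents work of Kutzko and Hill; see also \cite{On}, and \cite{SS} for the use of parahoric subgroups. Character values for odd $p$ are computed in \cite{BLCW,Ro}; we reprove the few that we need, for all $p$. Counting solutions of an additive equation is the idea of the orbit method and of \cite{HLR,Le}. For three cuspidal representations, Theorem~\ref{A}(1) is a compact counterpart of Prasad's uniqueness of trilinear forms \cite{Pr}.

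Section~\ref{sec:notation} contains notation and reductions, and Section~\ref{sec:constr} describes the regular representations. Theorem~\ref{B} and Corollary~\ref{table} are proved in Sections~\ref{sec:ss} and~\ref{sec:sns}, Theorem~\ref{A} in Section~\ref{sec:bound}, and Theorem~\ref{C} in Section~\ref{sec:conic}. Section~\ref{sec:further} says what remains open.

\section{Notation}\label{sec:notation}

Let $G=\GL_2(\co)$, with centre $Z$ and congruence subgroups $K^0=G$ and $K^j=1+\pi^jM_2(\co)$. The group $\bar G_\ell=G/ZK^\ell$ has order $(q^2-1)q^{3\ell-2}$. Fix a character $\psi$ of the fraction field that is trivial on $\co$ but not on $\pi^{-1}\co$, and put $\psi_\ell(x)=\psi(\pi^{-\ell}x)$. Write
\[
e=\smat0010,\qquad f=\smat0100,\qquad \nu_\ell=1+\pi^{\ell-1}e.
\]
The regular representations of $\GL_2(\co_1)$ are those that are not characters of the determinant. Those of dimension $q+\epsilon$ have type $\epsilon$.

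The \emph{type} of a non-scalar matrix over $\F_q$ is its number of eigenlines minus one. Commuting non-scalar matrices have the same type. An element $h\in ZK^j\setminus ZK^{j+1}$ has \emph{depth} $j=j(h)$. We can write $h=z+\pi^jY$ with $z$ scalar and $\bar Y$ non-scalar, and the type of $h$ is that of $\bar Y$.

For $\tau=1$ let $E=\co\times\co$, and for $\tau=-1$ let $E$ be the unramified quadratic extension of $\co$. Embed $E$ in $M_2(\co)$. Then $M_2(\co)=E\oplus Ew$, where $w^2=1$ and $w$ induces the involution $t\mapsto t^w$ of $E$. Put $T=T_\tau=E^\times$ and $T^j=T\cap K^j$. Every element of type $\tau$ is conjugate into $T_\tau$. The conductor $\cond\eta$ is the least $j\ge0$ with $\eta$ trivial on $T^j$.

\subsection{The unitary group}
Let $\fO$ be the unramified quadratic extension of $\co$, with involution $x\mapsto x^\circ$. Choose a unit $\iota$ with $\iota^\circ=-\iota$. After a diagonal change of basis, $\GU_2(\co_\ell)$ is the unitary group of the hermitian matrix $\iota J$, where $J=f-e$.

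\begin{lemma}
In $\GL_2(\fO_\ell)$ we have $\fO_\ell^\times\GL_2(\co_\ell)=\fO_\ell^\times\GU_2(\co_\ell)$.
\end{lemma}
\begin{proof}
Every matrix satisfies $h^tJh=\det(h)J$. If $h\in\GL_2(\co_\ell)$, choose $z$ with $zz^\circ=\det(h)^{-1}$; then $zh$ is unitary. If $h$ is unitary, then $h^\circ=\det(h)^{-1}h$. By Hilbert's Theorem 90, $\det h=z/z^\circ$ for a unit $z$, and then $z^{-1}h\in\GL_2(\co_\ell)$.
\end{proof}

Call this group $\tilde G$ and fix a character of $\fO_\ell^\times$. Restriction identifies the representations of $\tilde G$ with this central character with those of either subgroup with the restricted central character. It respects irreducibility, tensor products and dimension. It also respects the image of each congruence subgroup modulo scalars, hence level and type. So every tensor product for $\GU_2(\co_\ell)$ decomposes like one for $\GL_2(\co_\ell)$. From now on we consider only $\GL_2$.

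\subsection{Normalisation}\label{norm}
Twisting the $\rho_i$ by three characters with trivial product does not change $g$. Suppose the levels are $\ell\ge\ell'\ge k$ and $g\neq0$. Twist so that $\rho_2$ and $\rho_3$ are trivial on $K^{\ell'}$. Then so is $\rho_1$, and hence $\ell=\ell'$. If $k=0$, then $g=1$. Otherwise we reorder if necessary and twist $\rho_1$ and $\rho_3$ into the required form, compensating in $\rho_2$. Since $g\ne0$, the resulting triple is normalised.

\section{Construction and character values of regular representations}\label{sec:constr}

Let $\ell\ge2$ and $1\le s\le\ell/2$. The characters of $K^{\ell-s}/K^\ell$ are $\psi_A(1+X)=\psi_\ell(\tr AX)$ with $A\in M_2(\co_s)$. An irreducible representation $\rho$ of $\GL_2(\co_\ell)$ is regular if the matrices $A$ that occur in it are non-scalar modulo $\pi$. We use the following facts, valid for all $p$ \cite[Sections 2--4]{St}. For regular $\rho$ these matrices form one conjugacy class. The stabiliser of $A$ is $\co[A]^\times K^s$. The $\psi_A$-isotypic subspace $V_A$ is an irreducible representation of this stabiliser, of dimension $q^{\ell-2s}$.

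For $s=1$ we denote the class by $O(\rho)$. Its type $\epsilon$ is the type of $\rho$, and $|O(\rho)|=q(q^2-1)/(q-\epsilon)$. We call $\rho$ \emph{nilpotent} if $O(\rho)$ is nilpotent or, for $\ell=1$, if $\rho$ is the Steinberg representation. Every representation of type $\sns$ has a nilpotent twist.

\subsection{Character values}

\begin{lemma}\label{vanish}
Let $h=z+\pi^jY$ have depth $j$, and let $1\le s\le(\ell-j)/2$. If $A$ does not commute with $Y$ modulo $\pi^s$, then either $hV_A\ne V_A$ or $h$ has trace zero on $V_A$. In particular, if $j\le\ell-2$, the character of $\rho$ vanishes at $h$ unless $h$ and $\rho$ have the same type.
\end{lemma}
\begin{proof}
The element $x=1+\pi^{\ell-j-s}hX$ lies in $K^s$, so it preserves $V_A$. Also $xhx^{-1}\equiv h(1+\pi^{\ell-s}[X,Y])$ modulo $\pi^\ell$. So the trace of $h$ on $V_A$ is unchanged on multiplication by $\psi_s(\tr([Y,A]X))$, for every $X\in M_2(\co)$.
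\end{proof}

\begin{proposition}\label{values}
Let $\rho$ be regular for $\GL_2(\co_\ell)$, with character $\chi$ and type $\epsilon$. Let $t\in T_\tau$ have depth $j<\ell$.
\begin{enumerate}
\item Let $\epsilon=\pm1$. Then $\chi(1)=(q+\epsilon)q^{\ell-1}$, $\chi(\nu_\ell)=\epsilon q^{\ell-1}$, and $\chi(t)=0$ if $\tau\ne\epsilon$. There is a character $\theta$ of $T_\epsilon/T_\epsilon^\ell$, extending the central character and different from $\theta^w$ on $T_\epsilon^{\ell-1}$, such that for $\tau=\epsilon$
\[
\chi(t)=\epsilon^{\ell-j}q^j\bigl(\theta(t)+\theta^w(t)\bigr).
\]
\item Let $\rho$ be nilpotent and $\ell\ge2$. Then $\chi(1)=(q^2-1)q^{\ell-2}$ and $\chi(\nu_\ell)=-q^{\ell-2}$. Also $\chi(t)=0$ for $j<\ell-1$, and $\chi(t)=(\tau q-1)q^{\ell-2}$ for $t\in T^{\ell-1}$. For the Steinberg representation, $\chi(1)=q$, $\chi(\nu_1)=0$ and $\chi(t)=\tau$.
\end{enumerate}
In all cases $\chi(1)-\chi(\nu_\ell)=q^\ell$.
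\end{proposition}
\begin{proof}
For $\ell=1$ this is the classical table. Let $\ell\ge2$, so that
\[
\chi(1+\pi^{\ell-1}Y)=q^{\ell-2}\sum_{A\in O(\rho)}\psi_1(\tr AY).
\]
On $O(\rho)$ the entry $A_{12}$ takes each nonzero value $q$ times. So for $Y=e$ the sum is $|O(\rho)|-q^2$.

Next let $Y\in\bar E=E/\pi E$ be non-scalar, and write $A=a+bw$. Then $\tr A=\tr a$, $\det A=N(a)-N(b)$ and $\tr AY=\tr aY$. The equation $N(b)=n$ has $q-\tau+\tau q\one(n=0)$ solutions. Hence the sum over all $A$ with a given characteristic polynomial is $\tau q\sum_a\psi_1(\tr aY)$, where $a\in\bar E$ has that characteristic polynomial. In the nilpotent case we must also remove $A=0$. This gives the values in depth $\ell-1$. By Lemma~\ref{vanish}, only the formula involving $\theta$ remains.

\emph{The case $\epsilon=1$.} We have $\sum_{x\in\co_\ell}\chi(1+xe)=2q^\ell\neq0$. So $\rho$ embeds in a representation induced from a character $\theta$ of the Borel subgroup of $\GL_2(\co_\ell)$, and the dimensions agree. The element $t$ fixes $2q^j$ points of $\mathbb P^1(\co_\ell)$. Half of them contribute $\theta(t)$ and half contribute $\theta^w(t)$. Comparing with the values in depth $\ell-1$ shows that $\theta\neq\theta^w$ on $T^{\ell-1}$.

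\emph{The case $\epsilon=-1$.} Put $m=\lfloor\ell/2\rfloor$. Choose $A\in E$ occurring in $\rho$ for $s=m$, and let $V_1\supset\dots\supset V_m$ be its isotypic subspaces for $s=1,\dots,m$. For $t\in ZT^{\ell-2s}$ and $x\in K^s$, the commutator $t^{-1}x^{-1}tx\equiv1+t^{-1}(tx-xt)$ lies in the kernel of $\psi_A$ on $K^{\ell-s}$. So $ZT^{\ell-2s}$ acts on $V_s$ by scalars. For even $\ell$, let $\theta$ be the action of $T$ on the line $V_m$.

For odd $\ell$ we argue as for the Heisenberg extensions in \cite{BH}. The commutator form on $K^m/T^mK^{m+1}\cong\bar Ew$ is non-degenerate, so representatives of these $q^2$ cosets give a basis of $\mathrm{End}(V_m)$. An element $t$ of depth $0$ permutes this basis up to scalars and fixes only the trivial coset. Thus $|\tr(t|V_m)|=1$. The character by which $ZT^1$ acts has $q+1$ extensions to $T$. Their multiplicities in $V_m$ have sum $q$, and their squares have sum $(q^2+q)/(q+1)=q$. So all extensions occur once except one, which we call $\theta$. Then $\tr(t|V_m)=-\theta(t)$ in depth $0$.

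For either parity $\theta=\psi_A$ on $T^{\ell-1}$, which settles $j=\ell-1$. Let $j\le\ell-2$ and $s=\lfloor(\ell-j)/2\rfloor$. Lemma~\ref{vanish} gives $\chi(t)=\tr(t|V_s)+\tr(t^w|V_s)$. If $\ell-j$ is even, then $\tr(t|V_s)=q^j\theta(t)$. The case of odd $\ell$ and $j=0$ was just treated.

Let $\ell-j$ be odd and $j\ge1$. Then $V_s=\bigoplus_{y\in\bar E}x_yV_{s+1}$, where $x_y=1+\pi^syw$. The commutator $t^{-1}x_y^{-1}tx_y$ lies in $K^{\ell-s-1}$, and its $E$-component is $1+\pi^{2s}(1-t^w/t)N(y)$ modulo $\pi^\ell$. Also $\tr(A(1-t^w/t))=\pi^j\alpha$ with $\alpha$ a unit. Hence
\[
\tr(t|V_s)=q^{j-1}\theta(t)\sum_{y\in\bar E}\psi_1(\alpha N(y))=-q^j\theta(t).\qedhere
\]
\end{proof}

Let $\bar T_\tau$ be the image of $T_\tau$ in $\bar G_\ell$; it has order $(q-\tau)q^{\ell-1}$. An element of type $\tau$ and depth $j<\ell$ determines its algebra $\co[Y]$ modulo $\pi^{\ell-j}$. So it has $2q^{2j}$ preimages under the conjugation map $(\bar G_\ell/\bar T_\tau)\times\bar T_\tau\to\bar G_\ell$. The elements of type $0$ and depth $\ell-1$ are the $q^2-1$ conjugates of $\nu_\ell$. Therefore, if a class function $\phi$ on $\bar G_\ell$ vanishes on the elements of type $0$ and depth at most $\ell-2$, then
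\begin{equation}\label{weyl}
\langle\phi,1\rangle=\frac{\phi(1)+(q^2-1)\phi(\nu_\ell)}{(q^2-1)q^{3\ell-2}}+\sum_{\tau=\pm1}\frac1{2|\bar T_\tau|}\sum_{1\ne t\in\bar T_\tau}q^{-2j(t)}\phi(t).
\end{equation}

\subsection{Construction of nilpotent representations}\label{iwahori}
Let $\fI=\smat\co\p\co\co$ and $I=\fI^\times$. The powers of the radical $\fP$ of $\fI$ are
\[
\fP^n=\begin{bmatrix}\p^{\lceil n/2\rceil}&\p^{\lfloor n/2\rfloor+1}\\ \p^{\lfloor n/2\rfloor}&\p^{\lceil n/2\rceil}\end{bmatrix}.
\]
Let $\fP^\circ$ be the set of $A\in\fP$ with $A_{21}$ a unit. For $\ell\ge2$ put $N_\ell=1+\fP^{\ell-1}$. The characters of $N_\ell/(1+\fP^{2\ell-2})$ are $\psi_A(1+X)=\psi_\ell(\tr AX)$ with $A\in\fP/\fP^\ell$.

Let $\rho$ be nilpotent of level $\ell$, and let $\sigma$ be the sum of the spaces $V_A$ with $A\in\F_q^\times e$. Then $\rho=\Ind_I^G\sigma$ and $\dim\sigma=(q-1)q^{\ell-2}$, and $1+\fP^{2\ell-2}$ acts trivially on $\sigma$. We say that $A$ \emph{belongs to} $\rho$ if $\psi_A$ occurs in $\sigma|_{N_\ell}$. Such an $A$ lies in $\fP^\circ$.

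Conjugating by the stabiliser $P\subset I$ of the first basis vector, we can give $A$ any first column $(\beta,u)^t$ with $\beta\in\p$ and $u\in\co^\times$. The pairs
\[
(\beta\bmod\p^{\lceil\ell/2\rceil},\ u\bmod\p^{\lfloor\ell/2\rfloor})
\]
already distinguish $(q-1)q^{\ell-2}=\dim\sigma$ classes modulo $\fP^\ell$. So $\sigma|_{N_\ell}$ is multiplicity free, and \emph{these pairs parametrise the classes belonging to $\rho$}.

Put $T_A=\co[A]^\times$. We have $I=PT_A$, and the elements of $P$ fixing the class of $A$ lie in $N_\ell$. So the stabiliser of that class is $H_A=T_AN_\ell$. It acts on the $\psi_A$-line by a character $\theta_A$, and $\sigma=\Ind_{H_A}^I\theta_A$. Both $H_A$ and $\theta_A$ depend only on the class of $A$. Conversely, for $A\in\fP^\circ$ every extension of $\psi_A$ to $H_A$ induces to a nilpotent representation of $G$, which is irreducible by its dimension.

\begin{lemma}\label{self}
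For $\rho$ nilpotent of level $\ell$ and $1\le k<\ell$, we have $\langle\rho,\rho\rangle_{K^k}=(q^2-1)q^{2k-2}$.
\end{lemma}
\begin{proof}
If $s=\ell-k\le\ell/2$, then $\rho|_{K^k}$ contains $(q^2-1)q^{2s-2}$ characters, each $q^{\ell-2s}$ times. If $k<\ell/2$, then $N_\ell\subset K^k$. In that case $\rho|_{K^k}$ is the sum of $q+1$ disjoint conjugates of $\sigma$. Each is a sum of $[I:T_AK^k]=(q-1)q^{2k-2}$ inequivalent irreducible representations.
\end{proof}

\section{Proof of Theorem~\ref{B}(1)--(2)}\label{sec:ss}

Let $\chi_i$ be the character of $\rho_i$.

\begin{proof}[Proof of Theorem~\ref{B}(1)]
If $k<\ell$, then $g\ne0$ forces $O(\rho_2)=-O(\rho_1)$, so $\epsilon_1=\epsilon_2$. If $k=\ell$, the three types are distinct, and we may assume $\epsilon_1=1$ and $\epsilon_2=-1$. The torus terms in \eqref{weyl} then vanish, and $g=q^{-\ell}(\chi_3(1)-\chi_3(\nu_\ell))=1$.
\end{proof}

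Now let $\epsilon_1=\epsilon_2=\epsilon\ne0$ and $T=T_\epsilon$. For a character $\eta$ of $T$ inverse on $Z$ to the central character of $\rho_3$, put $\mu(\eta)=\dim(\rho_3\otimes\eta)^T$. For $\epsilon=\epsilon_3=1$ and odd $p$, compare the next lemma with \cite[Section 8]{GHS}.

\begin{lemma}\label{toric}
We have $\mu(\eta)=\sum_{i=0}^{r(\eta)}\epsilon^i$.
\end{lemma}
\begin{proof}
Both sides vanish if $\cond\eta>k$. Otherwise we average $\chi_3\eta$ over $\bar T\subset\bar G_k$. For $\epsilon_3=-\epsilon$, Proposition~\ref{values} gives $1$. For $\epsilon_3=0$ it gives $1+\epsilon\one(\cond\eta<k)$.

Let $\epsilon_3=\epsilon$ and $\xi\in\{\eta\theta_3,\eta\theta_3^w\}$. The sum of $\xi$ over the image of $T^j$ is the order of that image if $j\ge\cond\xi$, and zero otherwise. Summation by parts gives
\[
\frac1{|\bar T|}\sum_{1\ne t\in\bar T}\epsilon^{k-j(t)}q^{j(t)}\xi(t)=\sum_{j=\cond\xi}^{k-1}\epsilon^{k-j}-\frac\epsilon{q-\epsilon}.
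\]
The identity contributes $(q+\epsilon)/(q-\epsilon)$. At most one of the two characters $\xi$ has conductor less than $k$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(2)]
For $\phi=\chi_1\chi_2\chi_3$, the two parts of \eqref{weyl} are
\[
q^{-\ell}\Bigl(\frac{q+\epsilon}{q-\epsilon}\chi_3(1)+\chi_3(\nu_\ell)\Bigr)
\qquad\text{and}\qquad
\mu(\theta_1\theta_2)+\mu(\theta_1\theta_2^w)-q^{-\ell}\frac{2q}{q-\epsilon}\chi_3(1).
\]
Since $\chi_3(1)-\chi_3(\nu_\ell)=q^\ell\one(k=\ell)$, we obtain
\[
g=\mu(\theta_1\theta_2)+\mu(\theta_1\theta_2^w)-\one(k=\ell).
\]
Recall that $\theta_i\ne\theta_i^w$ on $T^{\ell-1}$ when $\rho_i$ has level $\ell$. If $k<\ell$, at most one of $r(\theta_1\theta_2)$ and $r(\theta_1\theta_2^w)$ is therefore non-negative. If $k=\ell$, both are non-negative and at most one is positive. Now apply Lemma~\ref{toric}.
\end{proof}

\section{Proof of Theorem~\ref{B}(3) and Corollary~\ref{table}}\label{sec:sns}

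From now on $\epsilon_1=\epsilon_2=0$. For $\ell=1$, substituting Proposition~\ref{values} in \eqref{weyl} gives $g=1$. So let $\ell\ge2$. For $k<\ell$ and $\rho_2$ nilpotent, define
\begin{equation}\label{ab}
a_k=\one\bigl((\sigma_1\otimes\sigma_2)^{K^k}\ne0\bigr),\qquad
b_k=\one\bigl((\sigma_1\otimes\sigma_2)^{1+\pi^{k-1}\fP}\ne0\bigr).
\end{equation}
If $\rho_2$ is not nilpotent, put $a_k=b_k=0$. Put $g_I=\dim(\sigma_1\otimes\sigma_2\otimes\sigma_3)^I$ if $k\ge2$ and all three $\rho_i$ are nilpotent, and put $g_I=0$ otherwise. The next proposition contains Theorem~\ref{B}(3).

\begin{proposition}\label{reduce}
\begin{enumerate}
\item Let $k=\ell$. Then $g=g_I$ if all three $\rho_i$ are nilpotent, and $g=1$ otherwise.
\item Let $k<\ell$. Then $g=a_k+\epsilon_3b_k$ if $\epsilon_3\neq0$ or $k=1$, and $g=a_k-b_k+g_I$ otherwise.
\end{enumerate}
\end{proposition}
\begin{proof}
For $k\ge2$, the triple tensor product is the sum of the spaces $V_{A_1}\otimes V_{A_2}\otimes V_{A_3}$ with $A_i\in O(\rho_i)$. The commuting triples contribute $g_I$ to $g$. Indeed, they exist only if $\epsilon_3=0$, and they carry no $K^{\ell-1}$-invariants unless $\rho_2$ is nilpotent. In that case they span $\Ind_I^G(\sigma_1\otimes\sigma_2\otimes\sigma_3)$.

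(1) By Lemma~\ref{vanish}, the character of the non-commuting part is supported on $ZK^{\ell-1}$. So $g-g_I$ is the number of non-commuting triples with sum zero, divided by $|\bar G_1|$. Let $\lambda$ be the eigenvalue of $O(\rho_2)$. A non-commuting pair $(A_1,A_2)$ has trivial stabiliser in $\bar G_1$, and it is conjugate to $(e,\lambda+\alpha f)$ for a unique $\alpha\in\F_q^\times$. Its sum has characteristic polynomial $(X-\lambda)^2-\alpha$. By the condition on central characters, the class $-O(\rho_3)$ has characteristic polynomial $(X-\lambda)^2-\alpha_0$ for some $\alpha_0$. Thus $g-g_I=\one(\alpha_0\ne0)$. Finally, $\alpha_0=0$ exactly when all three $\rho_i$ are nilpotent.

(2) Let $W=(\rho_1\otimes\rho_2)^{K^k}$, with character $\phi$. If $\rho_2$ is not nilpotent, then $W=0$ and all terms vanish. Otherwise $W$ is the sum of the spaces $W_A=(V_A\otimes V_{-A})^{K^k}$ with $A\in O(\rho_1)$. It is induced from $W^0=(\sigma_1\otimes\sigma_2)^{K^k}$. Clifford's theorem and Lemma~\ref{self} give
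\[
\phi(1)=(q^2-1)q^{2k-2}a_k .
\]
Let $h$ have depth less than $k$, and average Lemma~\ref{vanish} over $hK^k$. We find that $W_A$ contributes to $\phi(h)$ only if $A$ commutes with $\bar Y$. So $\phi$ vanishes on the elements of type $\pm1$ in $\bar G_k$, and $\phi(\nu_k)=\tr(\nu_k|W^0)$.

The group $(1+\pi^{k-1}\fP)/K^k$ has order $q$, and its non-trivial elements are $I$-conjugate to $\nu_k$. Write the dimension of its invariants in $W^0$ as $(q-1)q^{2k-2}b$, so that $0\le b\le a_k$. Then
\[
\phi(\nu_k)=q^{2k-2}(qb-a_k).
\]
If $\epsilon_3\ne0$ or $k=1$, formula \eqref{weyl} for $\bar G_k$ gives $g=a_k+\epsilon_3b$.

In the remaining case, Lemma~\ref{vanish} shows that the character of the non-commuting part of $W\otimes\rho_3$ is supported on $1$ and the class of $\nu_k$. Its values there are $(q-1)q^{k-1}\phi(1)$ and $-q^{k-1}\phi(\nu_k)$. So $g-g_I=a_k-b$. Whenever $b$ enters one of these formulas it must be an integer, and hence $b=b_k$.
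\end{proof}

\begin{proof}[Proof of Corollary~\ref{table}]
Non-regular constituents are excluded by Section~\ref{norm} and Theorem~\ref{B}(1). The central character $\omega$ of a constituent is prescribed, and it fixes the trace of the class. There are $(q-1)/2$ classes of each type $\pm1$ with this trace, and one class of type $0$. Comparing dimensions in $\Ind_{ZK^{\ell-1}}^G(\omega\psi_A)$ shows that a class of type $\epsilon$ carries $(q-\epsilon)q^{\ell-2}$ representations with central character $\omega$.

By Theorem~\ref{B}, each of these occurs once in a product of type $\cus\otimes\tss$. If $\rho_1$ has type $\epsilon=\pm1$ and $\rho_2$ is nilpotent, such a representation $\rho$ occurs in $\rho_1\otimes\rho_2$ with multiplicity $1+\epsilon\one(O(\rho)=O(\rho_1))$. Adding up gives the table.
\end{proof}

\section{Proof of Theorem~\ref{A}}\label{sec:bound}

Assume that $k\ge2$ and that all three $\rho_i$ are nilpotent. Put $m=\lfloor k/2\rfloor$ and $m'=\lceil k/2\rceil$.

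\subsection{A formula for $g_I$}
Fix $A$ belonging to $\rho_1$, with first column $(0,1)^t$. Write a matrix $B$ belonging to $\rho_3$ as
\[
B=\beta+uA+C,\qquad C=\smat0y0x,\qquad \beta,x,y\in\p,\quad u\in\co^\times .
\]
The group $T_A$ consists of the elements $z(1+sA)$ with $z\in Z$ and $s\in\co$. The element $1+sA$ fixes $B$ modulo $\fP^k$ if and only if $s[A,C]\in\fP^k$. The first column of $[A,C]$ is $-(y,x)^t$. So this happens exactly when $sC\in\fP^{k-1}$, that is, when $s\in\p^{i(B)}$, where
\[
i(B)=\max\{0,\ m-v(x),\ m'-v(y)\}\le m'-1 .
\]
Put $B^*=-A-\kappa B$. If $B^*$ belongs to $\rho_2$, then $1+\kappa u$ is a unit, and we define
\[
\Theta_B(s)=(\theta_A\,\theta_{B^*}\,\theta_B)(1+sA)\qquad(s\in\p^{i(B)}).
\]
The three factors refer to $\rho_1,\rho_2,\rho_3$ in that order. Call $B$ \emph{admissible} if $B^*$ belongs to $\rho_2$ and $\Theta_B=1$.

\begin{proposition}\label{mackey}
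We have $g_I=\sum_Bq^{-i(B)}$, where $B$ runs over the admissible classes modulo $\fP^k$.
\end{proposition}
\begin{proof}
The group $I$ permutes the lines of $\sigma_1\otimes\sigma_2\otimes\sigma_3$ indexed by triples of classes. So $g_I$ is the number of orbits whose stabiliser acts trivially on the line. Move the first class to $A$. The group $N_\ell$ lies in every stabiliser, and it acts trivially on the line of $(A,A_2,B)$ exactly when $A_2\equiv B^*$ modulo $\fP^\ell$. Hence $g_I$ is the number of $T_A$-orbits of admissible classes. The orbit of $B$ has $q^{i(B)}$ elements.
\end{proof}

\subsection{The upper bound}
For $b\in\p$, let $B'=hBh^{-1}$ with $h=1+(b/u)f$. Its first column is $(\beta+b,u)^t$. Comparing traces shows that $x$ is replaced by $x'=x-2b$.

\begin{lemma}\label{shift}
Suppose that $B^*$ and $B'^*$ belong to $\rho_2$. Let $s\in\p^{i(B)}$ satisfy $\pi sb^2\in\p^k$ and $\pi sbx\in\p^k$. Then $s\in\p^{i(B')}$ and
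\[
\Theta_{B'}(s)=\Theta_B(s)\,\psi_k\Bigl(\frac{sb(x-b)}{u(1+\kappa u)}\Bigr).
\]
\end{lemma}
\begin{proof}
We have $sb\in\p^m$, because $2v(sb)\ge k-1$. Put $t=1+sA$. Then
\[
h^{-1}th=t+s\Delta,\qquad\Delta=(b/u)[A,f]-(b/u)^2f\in b\fI .
\]
So $h^{-1}th\in tN_k$. This shows that $t\in H_{B'}$ and that $\theta_{B'}(t)/\theta_B(t)=\psi_k(s\tr(Bt^{-1}\Delta))$.

The second row of $[C,A]$ is $(x,-y)$, and the first column of $t^{-1}$ lies in $(1+\p)\times s\co$. Hence
\[
\tr(Bt^{-1}[A,f])=([C,A]t^{-1})_{21}\in x(1+\p)+sy\co,\qquad\tr(Bt^{-1}f)\in u+\p .
\]
Also $(sb)(sy)\in\p^{m+m'}=\p^k$. The hypotheses therefore give $\theta_{B'}(t)/\theta_B(t)=\psi_k(sb(x-b)/u)$.

The same computation applies to $B^*$, with $(k,C,b,u)$ replaced by $(\ell,-\kappa C,-\kappa b,-1-\kappa u)$. The resulting conjugate of $B^*$ has the same first column as $B'^*$, so it lies in the same class. This gives the factor $\psi_k(-\kappa sb(x-b)/(1+\kappa u))$. Multiplying the two factors proves the lemma.
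\end{proof}

\begin{proposition}\label{upper}
We have $g_I\le M_{\ell,k}$.
\end{proposition}
\begin{proof}
There are $M_{\ell,k}/\gamma_k$ classes $u$ modulo $\p^m$ with $u(1+\kappa u)$ a unit. So it suffices to show that for fixed $u$ the admissible classes have total weight at most $\gamma_k$ in Proposition~\ref{mackey}. Represent these classes, which are indexed by $\beta\in\p/\p^{m'}$, by conjugates of one matrix under $1+\p f$.

We claim that two distinct admissible representatives $B,B'$ satisfy one of
\[
\text{(i)}\quad 2v(b)\ge k-i(B),\qquad\qquad\text{(ii)}\quad v(x-b)>v(x).
\]
If (i) fails, then $n=k-1-v(b)-\min\{v(b),v(x)\}$ is at least $i(B)$. Lemma~\ref{shift} applies to all $s\in\p^n$ and gives $v(x-b)>\min\{v(b),v(x)\}$. This implies (ii).

Consider a set of admissible representatives containing an element $B$ of minimal $i=i(B)$, such that (i) holds between $B$ and every other element. The set has at most $q^{m'-\lceil(k-i)/2\rceil}$ elements, each of weight at most $q^{-i}$. So its total weight is at most
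\begin{equation}\label{ball}
q^{-\lceil i/2\rceil}\quad(k\text{ even}),\qquad\qquad q^{-\lfloor i/2\rfloor}\quad(k\text{ odd}).
\end{equation}

Now choose $B$ with $i(B)$ minimal among all admissible representatives. Let $\mathcal A_2$ consist of the $B'$ satisfying (ii) relative to $B$, and let $\mathcal A_1$ be the rest. Then \eqref{ball} applies to $\mathcal A_1$. For $B',B''\in\mathcal A_2$, with shifts $b',b''$, we have $v(x-2b')=v(x)<v(b''-b')$. So (ii) fails for the pair $B',B''$, and \eqref{ball} applies to $\mathcal A_2$ as well.

For odd $k$ the total weight is thus at most $2$. For even $k$ it is at most $1$ if $\mathcal A_2$ is empty. If $\mathcal A_2$ is not empty, then $v(x)=v(b')<m$. This forces $i(B)\ge1$, so the total weight is at most $2/q\le1$.
\end{proof}

\subsection{Sharpness}
For even $k=\ell$ the following example is that of \cite[Section 9]{GHS}.

\begin{proposition}\label{lower}
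If $M_{\ell,k}\geq1$, there is a normalised nilpotent triple with $g_I=M_{\ell,k}$.
\end{proposition}
\begin{proof}
Put $\zeta=0$ for even $k$ and $\zeta=\pi^m$ for odd $k$. Choose a character $\omega$ of $\co^\times$ with $\omega(1+a)=\psi_k(\zeta a)$ for $a\in\p^m$. Take $A=e$ and $B=\smat00u\zeta$, with $u(1+\kappa u)$ a unit. Then $i(B)=0$. Comparing indices gives $H_B=T_eN_k$ and $H_{B^*}=T_eN_\ell$.

Define $\theta_A,\theta_{B^*},\theta_B$ at $z(1+se)$ to be $1,\omega(z)^{-1},\omega(z)$. These characters agree with $\psi_A,\psi_{B^*},\psi_B$ where both are defined. So they determine a normalised nilpotent triple for which $B$ is admissible. Diagonal conjugation preserves these characters of $T_e$. Hence $\smat00u\zeta$ is admissible, with weight $1$, for every $u$ with $u(1+\kappa u)$ a unit.

For odd $k$, also take $b=\zeta$. Then $B'=\smat\zeta0u0$ lies in a different class, and $B'^*$ is $I$-conjugate to $B^*$. By Lemma~\ref{shift}, $B'$ is admissible with weight $1$. Thus $g_I\ge M_{\ell,k}$, and Proposition~\ref{upper} gives equality.
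\end{proof}

\begin{proof}[Proof of Theorem~\ref{A} and Corollary~\ref{corA}]
By Section~\ref{norm} we may assume that the triple is normalised. Parts (1)--(3), and part (4) for $k=1$, are immediate from Theorem~\ref{B}.

Let $k\ge2$ in part (4). If $k<\ell$ and $g_I\ne0$, then $a_k=b_k=1$, because $1+\pi^{k-1}\fP$ acts trivially on $\sigma_3$. So Proposition~\ref{reduce} shows that $g=g_I$ when $g_I\ne0$, and that $g\le1$ otherwise. Now use Propositions~\ref{upper} and~\ref{lower}.

Corollary~\ref{corA}(1) follows from part (1). For $q\ge5$ we have $M_{2,2}\ge3$, and increasing $k$ by one at least doubles $\gamma_kq^{\lfloor k/2\rfloor-1}$. Since also $2(q-2)\ge q-1$, the number $M_{\ell,\ell}$ dominates all the bounds for levels at most $\ell$. This gives Corollary~\ref{corA}(2).
\end{proof}

\section{Proof of Theorem~\ref{C}}\label{sec:conic}

Let $p$ be odd. Under the hypotheses of either part of Theorem~\ref{C}, the condition on central characters makes $\rho_2$ nilpotent. Twist each $\rho_i$ by the unique character of $p$-power order that makes its central character trivial on $1+\p$. This preserves the normalisation and the numbers $g,a_k,b_k$.

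Put $J_\ell=\p^{\lceil\ell/2\rceil}$. A matrix belonging to a nilpotent representation of level $\ell$ now has trace in $J_\ell$, so we may use representatives of trace zero. For matrices of trace zero put $\langle X,Y\rangle=\frac12\tr XY$ and $Q(X)=\langle X,X\rangle$, so that $X^2=Q(X)$. Note that
\[
\langle\fP,\fP^{\ell-1}\rangle\subset J_\ell,\qquad J_\ell^2\subset\p^\ell .
\]
Every $B\in\fP^\circ$ with trace zero and $Q(B)=d$ is $I$-conjugate to $A_d=e+df$.

\subsection{Parameters}
Let $\rho$ be nilpotent of level $\ell\ge2$, and let $A_d$ belong to $\rho$. Then $\theta_d(s):=\theta_{A_d}(1+sA_d)$ is a character of $\co$ for the group law
\[
s*s'=(s+s')/(1+dss').
\]
Let $Q(B)=d$ and let $D\in\fP^{\ell-1}$ have trace zero. Factoring out $1+sB$ gives
\begin{equation}\label{factor}
\theta_B(1+sB+D)=\theta_d(s)\,\psi_\ell\Bigl(\frac{2\langle B,D\rangle}{1-s^2d}\Bigr).
\end{equation}
Call $d$ a \emph{parameter} of $\rho$ if $A_d$ belongs to $\rho$ and $\theta_d(s)=\psi_\ell(2ds)$ whenever $ds\in J_\ell$.

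Parameters exist. Start with any $A_d$ belonging to $\rho$. On the ideal $\{s:ds\in J_\ell\}$, the function $\theta_d(s)\psi_\ell(-2ds)$ is a $*$-character trivial on $\p^{\lceil\ell/2\rceil-1}$, and $s*s'\equiv s+s'$ modulo $J_\ell$. So this function equals $\psi_\ell(\delta s)$ for some $\delta\in\p^{\lfloor\ell/2\rfloor+1}$. By \eqref{factor} with $D=s\delta f$, the element $d+\delta$ is a parameter.

\begin{lemma}\label{linear}
Let $d$ be a parameter of $\rho$ and let $A=A_{d_1}$ with $d_1\in\p$. Let $B=uA+D\in\fP^\circ$ have trace zero and $Q(B)=d$, with $u$ a unit. Suppose $sD\in\fP^{\ell-1}$.
\begin{enumerate}
\item If $sd_1\in J_\ell$, then $\theta_B(1+sA)=\psi_\ell(2s\langle B,A\rangle)$.
\item Otherwise $d=r^2d_1$ for a unit $r\equiv u\pmod\p$. Putting $\Lambda=\langle B-rA,A\rangle$, we have
\[
\theta_B(1+sA)=\theta_d(s/r)\,\psi_\ell(2s\Lambda),\qquad d_1s^2\Lambda\in\p^\ell .
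\]
\end{enumerate}
\end{lemma}
\begin{proof}
Write $sA=s'B-s'D$ with $s'=s/u$, and put $z=-s'\langle B,D\rangle\in J_\ell$. Then $s\langle B,A\rangle=ds'+z$. Also
\[
s(d-u^2d_1)=s\langle B+uA,D\rangle\in J_\ell .
\]
If $sd_1\in J_\ell$, then $sd\in J_\ell$, and (1) follows from \eqref{factor}.

Otherwise $d/d_1\equiv u^2$ modulo $\p$. So $r$ exists, and $sd(u-r)\in J_\ell$. Since $Q(B)=Q(rA)$,
\[
-2r\Lambda=Q(B-rA)=(u-r)^2d_1+2(u-r)\langle A,D\rangle+Q(D).
\]
After multiplication by $d_1s^2$, the first two terms on the right lie in $J_\ell^2$ and the third lies in $\p\cdot\p^{\ell-1}$. So $d_1s^2\Lambda\in\p^\ell$.

Put $s_0=s/r$. Then $s'=s_0*s''$ with $s''=(s'-s_0)/(1-ds's_0)$, and $ds''\in J_\ell$. So \eqref{factor} gives
\[
\theta_B(1+sA)=\theta_d(s_0)\,\psi_\ell\Bigl(\frac{2d(s'-s_0)}{1-ds's_0}+\frac{2z}{1-ds'^2}\Bigr).
\]
Both numerators lie in $J_\ell$, and the denominators agree modulo $J_\ell$. The argument of $\psi_\ell$ is therefore $2s\Lambda/(1-ds'^2)$ modulo $\p^\ell$. This is congruent to $2s\Lambda$.
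\end{proof}

\subsection{Adapted parameters}
Fix a parameter $d_1$ of $\rho_1$. Put $A=A_{d_1}$ and use the law $*$ for $d_1$. Let $\xi$ be a $*$-character trivial on $\p^\ell$. Call $\delta\in\co$ a \emph{slope} of $\xi$ if
\[
\xi(s)=\psi_\ell(2\delta s)\quad\text{whenever }d_1\delta s^2\in\p^\ell .
\]
Let $n$ be the conductor of $\xi$, the least $n\geq0$ with $\xi$ trivial on $\p^n$. On the ideal $\{s:d_1s^2\in\p^n\}$ we have $s*s'\equiv s+s'$ modulo $\p^n$, and this ideal contains $\p^{n-1}$ if $n\ge1$. So slopes exist, and they satisfy $\min\{v(\delta),\ell\}=\ell-n$. If $\delta,\delta'$ are slopes of $\xi,\xi'$, then $\delta+\delta'$ is a slope of $\xi\xi'$ unless $v(\delta+\delta')>v(\delta)=v(\delta')<\ell$. In that exceptional case $\xi\xi'$ has smaller conductor than $\xi$.

Let $d_2$ be a parameter of $\rho_2$. If $\epsilon_3=0$ and $k\ge2$, let $d_3$ be a parameter of $\rho_3$. Put $\xi_1=\theta_{d_1}$. Whenever $d_i=r_i^2d_1$ with $r_i$ a unit, put
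\[
\xi_i(s)=\theta_{r_iA}(1+sA)=\theta_{d_i}(s/r_i),
\]
formed for $\rho_i$. The parameters are \emph{adapted} if $v(d_1)\ge\ell/2$, or if the following hold for all such units $r_2,r_3$.
\begin{itemize}
\item[(A1)] If $k<\ell$ and $1+r_2\in\p$, then $d_1(1+r_2)$ is a slope of $\xi_1\xi_2$.
\item[(A2)] If $1+r_2+\kappa r_3\in\p$, then $d_1(1+r_2+\kappa r_3)$ is a slope of $\xi_1\xi_2\xi_3$.
\end{itemize}
These conditions are empty unless $d_2/d_1$ is the square of a unit.

\begin{lemma}
For any $d_1$ and $d_3$, the parameter $d_2$ can be chosen so that the parameters are adapted.
\end{lemma}
\begin{proof}
Start with any $d_2$. We may assume that $v(d_1)<\ell/2$ and $d_2=r_2^2d_1$. Changing $r_2$ by an element of $\p^{\lfloor\ell/2\rfloor}$ does not change the class of $r_2A$. So $\xi_2$ is unchanged, and $r_2^2d_1$ remains a parameter.

Let $\xi$ be the character in one of the conditions, and let $\delta_0\in d_1\co$ be its proposed slope. Then $\xi(s)=\psi_\ell(2\delta_0s)$ whenever $d_1s\in J_\ell$. So every slope of $\xi$ lies in $d_1\co$ and is congruent to $\delta_0$ modulo $d_1\p^{\lfloor\ell/2\rfloor}$. Hence any single condition can be met by changing $r_2$.

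If $k=\ell$, at most one choice of signs of $r_2,r_3$ gives a condition. If $k<\ell$, the sign of $r_2$ is fixed. Either only (A1) arises, or the conditions concern $\xi_1\xi_2\xi_3^a$ for $a\in\{0,\pm1\}$, since changing the sign of $r_3$ inverts $\xi_3$. In the latter case meet the condition for an $a$ with the smallest conductor. Since $d_3$ is a parameter, $(a'-a)\kappa r_3d_1$ is a slope of $\xi_3^{a'-a}$. Adding slopes gives the condition for each other $a'$, because minimality excludes the exceptional case.
\end{proof}

\subsection{The count}
Fix adapted parameters, and suppose first that $\epsilon_3=0$ and $k\ge2$. Represent the classes belonging to $\rho_3$ by
\[
B=\begin{bmatrix}\beta&(d_3-\beta^2)/u\\u&-\beta\end{bmatrix},\qquad\text{so that}\quad x=-2\beta,\quad y=(d_3-\beta^2)/u-ud_1 .
\]
Assume that $1+\kappa u$ is a unit, and put
\[
\lambda=\frac{2\kappa(\langle A,B\rangle-c)}{1+\kappa u},\qquad A_2=B^*+\lambda f .
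\]
Then $Q(A_2)=d_2$, so $A_2$ belongs to $\rho_2$. It has the same first column as $B^*$. Hence $B^*$ belongs to $\rho_2$ exactly when $\lambda\in\p^{\lfloor\ell/2\rfloor+1}$.

\begin{lemma}\label{straight}
\begin{enumerate}
\item Suppose $B^*$ belongs to $\rho_2$. Then $\Theta_B(s)=\psi_\ell(s\lambda)$ for all $s\in\p^{i(B)}$ with $\pi s\lambda\in\p^\ell$.
\item Let $k<\ell$ and let $\rho_3$ be of any type. If $-A$ belongs to $\rho_2$, then $(\theta_A\theta_{-A})(1+sA)=\psi_\ell(s(d_1-d_2))$ whenever $\pi s(d_1-d_2)\in\p^\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\theta_{B^*}=\theta_{A_2}$ and $\lambda=2\langle A+A_2+\kappa B,A\rangle$. Lemma~\ref{linear} applies to $B$ at level $k$, with $D=\beta+C$. It applies to $A_2$ at level $\ell$, with $-1-\kappa u$ in place of $u$. If $sd_1\in J_\ell$, its first part gives the claim.

Let $sd_1\notin J_\ell$. Then Lemma~\ref{linear}(2) supplies $r_2\equiv-1-\kappa u$ modulo $\p$. If $sd_1\notin J_k$, it also supplies $r_3\equiv u$. If $sd_1\in J_k$, then $k<\ell$, and we put $r_3=0$ and $\xi_3=1$. In both cases, with $\delta=d_1(1+r_2+\kappa r_3)$,
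\[
\Theta_B(s)=\xi_1\xi_2\xi_3(s)\,\psi_\ell(s\lambda-2s\delta),\qquad
\lambda/2-\delta=\langle A_2-r_2A,A\rangle+\kappa\langle B-r_3A,A\rangle .
\]
Multiplied by $d_1s^2$, both terms in the last expression lie in $\p^\ell$. This is Lemma~\ref{linear}(2), except for the second term when $r_3=0$. There it holds because $d_1s$ and $s\langle B,A\rangle$ both lie in $J_k$. Since $d_1s\lambda\in\p^\ell$, we obtain $d_1\delta s^2\in\p^\ell$. So (A1) or (A2) gives $\xi_1\xi_2\xi_3(s)=\psi_\ell(2s\delta)$, which proves (1).

Part (2) is the same argument with the terms involving $B$ omitted. It uses $A_2=-A+(d_1-d_2)f$ and only condition (A1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(1)]
Let $(L,n)$ be $(K^k,k)$ or $(1+\pi^{k-1}\fP,k-1)$. We must show that $\sigma_1\otimes\sigma_2$ has nonzero $L$-invariants if and only if $\pi^n(d_1-d_2)\in\p^\ell$. The group $L$ either lies in $N_\ell$ or contains it.

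Let $L\subset N_\ell$. Invariants exist exactly when there are $A_1,A_2\in\fP^\circ$ of trace zero, with $Q(A_i)=d_i$, whose sum lies in $\kappa M_2(\co)$ or $\kappa\fI$ respectively. This forces $d_1-d_2$ to lie in $\kappa\co$ or $\kappa\p$ respectively. For the converse take $A_1=A$ and $A_2=-A+(d_1-d_2)f$.

Let $L\supset N_\ell$, so that $n\le\lceil\ell/2\rceil-1$. Each of the two conditions then implies that $-A$ belongs to $\rho_2$. In that case the $N_\ell$-invariants form $\Ind_{H_A}^I(\theta_A\theta_{-A})$. This has $L$-invariants exactly when $\theta_A\theta_{-A}$ is trivial on $1+sA$ for all $s\in\p^n$. Now apply Lemma~\ref{straight}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(2)]
We claim that $B$ is admissible if and only if $1+\kappa u$ is a unit and $\pi^{i(B)}\lambda\in\p^\ell$. The latter condition implies that $B^*$ belongs to $\rho_2$, since $i(B)\le m'-1$. It then gives $\Theta_B=1$ by Lemma~\ref{straight}(1). If it fails and $B^*$ belongs to $\rho_2$, the same lemma shows that $\Theta_B$ is non-trivial on $\p^{\ell-1-v(\lambda)}\subset\p^{i(B)}$. So, for $1+\kappa u$ a unit, admissibility means
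\begin{equation}\label{cong}
\langle A,B\rangle\equiv c\pmod{\p^{k-i(B)}} .
\end{equation}
Since $\langle A,B\rangle\in\p$, we have $g_I=0$ if $v(c)\le0$. In that case $k<\ell$, and Proposition~\ref{reduce} and part (1) give $g=a_k-b_k=\one(v(c)=0)$. If $v(c)>0$, the same results give $g=g_I$.

Let $v(c)>0$. A class modulo $\fP^k$ contains $q^k$ pairs $(\beta,u)$ modulo $\p^k$, obtained by adding $(b,b')\in\p^{m'}\times\p^m$ to one of them. This addition changes
\[
2\langle A,B\rangle=d_1u+(d_3-\beta^2)/u
\]
by $(xb-yb')/u$ modulo $\p^k$. That expression is additive in $(b,b')$, with image $\p^{k-i(B)}/\p^k$. So the class contains $q^{k-i(B)}$ solutions of $\langle A,B\rangle\equiv c\pmod{\p^k}$ if \eqref{cong} holds, and none otherwise.

By Proposition~\ref{mackey}, $q^kg_I$ is therefore the number of solutions of $\beta^2=d_1u^2-2cu+d_3$ in $\co_k$ with $u(1+\kappa u)$ a unit. The condition $\beta\in\p$ holds automatically.
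\end{proof}

\section{Further discussion and questions}\label{sec:further}

One case is not evaluated in closed form here: three nilpotent representations of level at least two when $p=2$. For these, Proposition~\ref{mackey} expresses the multiplicity as a finite sum and Theorem~\ref{A} gives the optimal bound. The parameters of Section~\ref{sec:conic} require division by two, however, and we do not know whether an analogue of Theorem~\ref{C}(2) holds. It would also be interesting to know whether the multiplicities of regular representations of $\GL_n(\co_\ell)$ are normalised point counts of additive equations for $n\ge3$.

\begin{thebibliography}{BLCW}
\bibitem[AP]{AP} L. Aburto-Hageman and J. Pantoja, \emph{Tensor products of irreducible representations of the groups $\GL(2,k)$ and $\mathrm{SL}(2,k)$, $k$ a finite field}, Comm. Algebra 28 (2000).
\bibitem[BLCW]{BLCW} R. Barrington Leigh, G. Cliff and Q. Wen, \emph{Character values for $\GL(2,\mathbb Z/p^\ell\mathbb Z)$}, J. Algebra 323 (2010).
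\bibitem[BH]{BH} C. J. Bushnell and G. Henniart, \emph{The local Langlands conjecture for $\GL(2)$}, Springer, 2006.
\bibitem[GHS]{GHS} A. Gupta, M. Hassain and P. Singla, \emph{On tensor products of regular characters of the general linear and unitary groups of degree two over the principal ideal local rings of finite length}, arXiv:2511.01591.
\bibitem[HLR]{HLR} T. Hausel, E. Letellier and F. Rodriguez-Villegas, \emph{Arithmetic harmonic analysis on character and quiver varieties}, Duke Math. J. 160 (2011).
\bibitem[Le]{Le} E. Letellier, \emph{Quiver varieties and the character ring of general linear groups over finite fields}, J. Eur. Math. Soc. 15 (2013).
\bibitem[MS]{MS} N. Monteiro and A. Stasinski, \emph{A tensor square theorem for characters of $\GL_n(q)$}, arXiv:2609.17319.
\bibitem[On]{On} U. Onn, \emph{Representations of automorphism groups of finite $\co$-modules of rank two}, Adv. Math. 219 (2008).
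\bibitem[Pr]{Pr} D. Prasad, \emph{Trilinear forms for representations of $\GL(2)$ and local $\epsilon$-factors}, Compositio Math. 75 (1990), 1--46.
\bibitem[Ro]{Ro} Ph. Roche, \emph{Evaluation of characters of smooth representations of $\GL(2,\mathcal O)$: I. Strongly primitive representations of even level}, arXiv:1805.01205.
\bibitem[St]{St} A. Stasinski, \emph{The smooth representations of $\GL_2(\mathcal O)$}, Comm. Algebra 37 (2009); arXiv:0807.4684.
\bibitem[SS]{SS} A. Stasinski and S. Stevens, \emph{The regular representations of $\GL_N$ over finite local principal ideal rings}, Bull. Lond. Math. Soc. 49 (2017).
\end{thebibliography}

\end{document}
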